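\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[paperwidth=8.5in,paperheight=11in,margin=1in]{geometry}

\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}

\title{Two-way Greedy without Cycles:\\
A Short Proof for Obvious Strategyproofness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An obviously strategyproof (OSP) mechanism makes honesty recognizably optimal
even for agents who cannot reason contingently. Ferraioli, Penna and Ventre
characterized these mechanisms for binary allocation problems with finite
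domains. It suffices to question each agent about one extreme of her remaining
domain, switching extremes only when her threshold is known. In algorithmic
terms, OSP is two-way greedy. Their proof uses cycle monotonicity, a structure
theorem for negative cycles, and local modifications of the implementation tree.

We give a short proof from the definition of OSP. Call two profiles an inversion
for an agent if she is rejected in the first and selected, at a higher cost, in
the second. Whenever an OSP mechanism queries an agent, its payments label her
remaining inversions as all high or all low. The label determines which extreme
to ask about, and it cannot change later in the execution. The converse follows
from a one-line payment formula. The argument also shows that switching extremes
can be avoided altogether.
\end{abstract}

\section{Introduction}\label{sec:intro}

When the input of an algorithm is held by self-interested agents, the designer
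has to give them a reason to report it correctly. The standard requirement is
\emph{strategyproofness}: no agent should ever gain by lying. Suppose that each
agent is either selected or rejected, and that her only private information is
her cost for being selected. Then suitable payments exist exactly when lowering
her cost never turns a selected agent into a rejected one \cite{Mye81}. This
reduces the design of mechanisms to the design of algorithms.

Experiments show, however, that people misreport in strategyproof auctions, and
that their behavior depends on how the auction is run \cite{KHL87}. Li
\cite{Li17} introduced \emph{obvious strategyproofness} (OSP) to account for
this. At each of an agent's moves, the worst consequence of honesty must be at
least as good as the best consequence of a deviation. OSP therefore constrains
the order and the form of the questions, which are recorded in an
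\emph{implementation tree}.

Ferraioli, Penna and Ventre \cite{FPV} determined what these trees can be assumed
to look like for binary allocation problems. They are \emph{extremal}: each query
asks an agent whether her cost is the highest, or the lowest, still possible.
They also have \emph{weak interleaving}: the direction of an agent's queries
changes only when the threshold between her winning and losing costs is known.
The corresponding algorithms combine forward and reverse greedy and are called
\emph{two-way greedy}. The statement is elementary, which suggests the following
question.

\begin{center}
\emph{Can this characterization be read off directly from the OSP inequalities?}
\end{center}

The proof in \cite{FPV} takes a longer route. It starts from the cycle
monotonicity theorem of \cite{FMPV23}, which replaces payments by the absence of
negative cycles in a graph on the type profiles. It then reduces to binary trees,
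classifies the admissible queries, and describes the negative cycles. Finally, it
replaces the queries one at a time, showing by cases that each new edge of the
graph can be bypassed. The later generalization to arbitrary single-parameter
problems \cite{FV23b} also rests on an analysis of negative cycles.

\paragraph*{Our contributions.}
We prove the characterization without any of these steps and without using any
earlier result. The proof keeps the payments of the given mechanism in view,
because they already encode the direction of the queries.

An \emph{inversion} for agent $i$ is a pair of profiles $(\va,\vb)$ such that $i$
is rejected in $\va$ and selected in $\vb$, although $a_i<b_i$. Her threshold is
known precisely when no inversion remains. Call the inversion \emph{high} if her
payment in $\vb$ exceeds her payment in $\va$ by at least $b_i$, and \emph{low}
if this difference is at most $a_i$. The necessary condition comes from one fact.

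\begin{center}
\emph{When an OSP mechanism queries an agent, her remaining inversions are all
high or all low.}
\end{center}

If they are high we ask about her highest cost, and if they are low we ask about
her lowest. Later answers can remove inversions but cannot relabel them, so the
direction never changes. This builds the new tree in one pass. For the sufficient
condition we write down threshold payments and check them.

We recover all three parts of the characterization, namely Theorems 4, 5 and 6 of
\cite{FPV}, and hence its main result, Theorem~3.\footnote{Statement numbers and
comparisons refer to the arXiv version of \cite{FPV}.} We also obtain slightly
more, since our tree has no interleaving at all. Section~\ref{sec:greedy} derives
the formulation in terms of two-way greedy algorithms.

Two points about the statement need care. First, the queries must be monotone.
The sufficiency proof in \cite{FPV} takes this property as given by construction,
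and we state it explicitly. Second, the theorem preserves the algorithm but may
change the payments. Theorem~4 of \cite{FPV} is written with the same payments on
both sides, whereas its proof yields the existence of payments.
Appendix~\ref{apx:payments} shows that the original ones cannot always be kept.

Several ingredients have precedents. The notions of extremal tree, revealable
agent and weak interleaving are from \cite{FPV}. Our Lemma~\ref{le:inversion}
expresses through payments the two- and four-cycle obstructions used there.
Examining the first query that splits a subdomain is the pruning argument of
\cite{Li17,AG18}, and Golowich and Li \cite{GL21} build OSP trees greedily from
this principle. Our payments follow the threshold rule of clock auctions
\cite{MS20} and the two kinds of clock in Li's personal-clock auctions
\cite{Li17}, which characterize OSP for binary allocation with continuous
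domains. Explicit payments for greedy and reverse greedy algorithms were given in
\cite{FV23a}. What we add is the labeling of inversions and the resulting direct
construction. Appendix~\ref{apx:related} discusses other work.

\section{Preliminaries and Notation}\label{sec:prelim}

There is a finite set $N$ of agents. Agent $i$ has a private \emph{type} in a
finite nonempty \emph{domain} $D_i\subset\mathbb{R}$, which is her cost for being
selected. Types may have either sign, so valuations are covered as negative
costs. The elements of $D=\prod_i D_i$ are called \emph{profiles}. A
\emph{subdomain} is a product $E=\prod_i E_i$ of nonempty sets
$E_i\subseteq D_i$.

An \emph{algorithm} $f$ maps each profile $\vb$ to a feasible outcome. We write
$f_i(\vb)=1$ if this outcome selects $i$, and $f_i(\vb)=0$ if it rejects her. A
payment function $p$ gives agent $i$ the amount $p_i(\vb)\in\mathbb{R}$. If her
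true type is $t$, her utility at $\vb$ is $p_i(\vb)-t f_i(\vb)$.

\subsection{Extensive-form Mechanisms and Obvious Strategyproofness}

We use the model of \cite{FPV}, which is based on \cite{Mac20}. An
\emph{implementation tree} $\T$ is a rooted tree in which each node $u$ carries a
subdomain $D^{(u)}$, equal to $D$ at the root. Each internal node $u$ belongs to
an agent $i$. Its \emph{query} partitions $D_i^{(u)}$ into two or more nonempty
parts, one for each child, and leaves the other coordinates unchanged. Every
profile thus follows one path from the root to a leaf. We say that a set of
profiles \emph{lies in} (\emph{meets}) a node if it is contained in (intersects)
the subdomain of that node. Two profiles \emph{diverge} at $u$ if they lie in
different children of $u$.

We call $\T$ a \emph{tree for $f$} if $f$ is constant on each leaf. If $p$ is
constant on each leaf as well, then $(f,p,\T)$ is a \emph{mechanism}. The
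mechanism is \emph{OSP} if, whenever $\vx$ and $\vy$ diverge at a node of agent
$i$,
\[
p_i(\vx)-x_i f_i(\vx)\ \ge\ p_i(\vy)-x_i f_i(\vy).
\]
Combining this with the inequality in which $\vx$ and $\vy$ are exchanged, OSP
says that for all such pairs
\begin{equation}\label{eq:osp}
\begin{aligned}
p_i(\vx)&=p_i(\vy) &&\text{if } f_i(\vx)=f_i(\vy),\\
x_i\le p_i(\vx)&-p_i(\vy)\le y_i &&\text{if } f_i(\vx)=1 \text{ and } f_i(\vy)=0.
\end{aligned}
\end{equation}

\section{A Characterization of OSP Mechanisms}\label{sec:char}

Throughout this section, $f$ is a fixed algorithm.

\subsection{Setting the Scene}

\begin{definition}[Inversion, Revealable]
An \emph{inversion} of agent $i$ is a pair of profiles $(\va,\vb)$ with
$a_i<b_i$, $f_i(\va)=0$ and $f_i(\vb)=1$. It is \emph{in} $E$ if $\va,\vb\in E$.

Agent $i$ is \emph{revealable} on a subdomain $E$ if there is a \emph{threshold}
$\theta\in E_i$ such that every $\vx\in E$ has $f_i(\vx)=1$ if $x_i<\theta$ and
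$f_i(\vx)=0$ if $x_i>\theta$. She is revealable at a node $u$ if she is
revealable on $D^{(u)}$.
\end{definition}

\begin{observation}\label{obs:rev}
Agent $i$ is revealable on $E$ if and only if she has no inversion in $E$.
\end{observation}
\begin{proof}
Given a threshold $\theta$, an inversion would satisfy $b_i\le\theta\le a_i$,
which is impossible. Conversely, let $\theta$ be the largest type with which $i$
is selected in some profile of $E$, or $\min E_i$ if there is none. She is always
rejected above $\theta$, and a rejection below $\theta$ would give an inversion.
\end{proof}

In particular, an agent who is revealable at a node is revealable at its
descendants, and every agent is revealable at the leaves of a tree for $f$.

\paragraph{Structure of Inversions.}
Given payments $p$, call an inversion $(\va,\vb)$ of agent $i$
\[
\text{\emph{high} if } p_i(\vb)-p_i(\va)\ge b_i,
\qquad\qquad
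\text{\emph{low} if } p_i(\vb)-p_i(\va)\le a_i.
\]
No inversion is both high and low, since $a_i<b_i$. The labels do not refer to
any tree or subdomain.

\begin{lemma}[Inversions]\label{le:inversion}
Let $(f,p,\T)$ be OSP and let $(\va,\vb)$ be an inversion of $i$. Then $\va$ and
$\vb$ do not diverge at a node of $i$. If a profile $\vc$ diverges from both at a
node of $i$, then one of the following holds:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $f_i(\vc)=0$, $c_i>b_i$, and the inversion is high;
\item $f_i(\vc)=1$, $c_i<a_i$, and the inversion is low.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\va$ and $\vb$ diverged at a node of $i$, then \eqref{eq:osp} would give
$b_i\le a_i$. For the second claim, note that $c_i\notin\{a_i,b_i\}$. If
$f_i(\vc)=0$, then \eqref{eq:osp} gives $p_i(\vc)=p_i(\va)$ and hence
$b_i\le p_i(\vb)-p_i(\va)\le c_i$. If $f_i(\vc)=1$, it gives $p_i(\vc)=p_i(\vb)$
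and hence $c_i\le p_i(\vb)-p_i(\va)\le a_i$.
\end{proof}

\begin{lemma}[One Label]\label{le:label}
Let $(f,p,\T)$ be OSP, let $u$ be a node of $i$, and let $E\subseteq D^{(u)}$ be
a subdomain that meets at least two children of $u$. Then either every inversion
$(\va,\vb)$ of $i$ in $E$ is high and has $b_i<\max E_i$, or every such inversion
is low and has $a_i>\min E_i$.
\end{lemma}
\begin{proof}
Take an inversion of $i$ in $E$; if there is none, there is nothing to prove. By
Lemma~\ref{le:inversion}, it lies in a single child $v$ of $u$, and $f_i$ is
constant on the nonempty set $C=E\setminus D^{(v)}$: it is $0$ if this inversion
is high and $1$ if it is low. So no inversion of $i$ has both profiles in $C$.
As none diverges at $u$, all inversions of $i$ in $E$ lie in $v$. Now apply
Lemma~\ref{le:inversion} to each of them with one fixed $\vc\in C$.
\end{proof}

\subsection{OSP Amounts to Weak Interleaving}

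\begin{definition}[Extremal, Monotone, Interleaving]\label{def:trees}
A \emph{top} (\emph{bottom}) query to $i$ at $u$ asks whether her type is
$\max D_i^{(u)}$ ($\min D_i^{(u)}$), with answers yes and no. If only two types
remain, the query counts as both. A tree is \emph{extremal} if all its queries
are top or bottom queries. It is \emph{monotone} if, for every $i$, no inversion
of $i$ diverges at a node of $i$.

An extremal tree \emph{interleaves} at a node $u$ of $i$ if the queries to $i$ on
the path from the root to $u$, including $u$, are neither all top nor all bottom.
It has \emph{no interleaving} if this never happens, and \emph{weak interleaving}
if it happens only when $i$ is revealable at $u$.
\end{definition}

Monotonicity is the property called OSP 2CMON in \cite{FPV}. It cannot be left
out of the theorem, because bottom queries alone can compute any algorithm,
including those that admit no strategyproof payments.

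\begin{theorem}\label{thm:main}
For an algorithm $f$ for a binary allocation problem with finite domains, the
following are equivalent:
\begin{enumerate}[label=(\alph*),noitemsep]
\item there is an OSP mechanism $(f,p,\T)$;
\item there is a monotone extremal tree for $f$ with no interleaving;
\item there is a monotone extremal tree for $f$ with weak interleaving.
\end{enumerate}
Moreover, a given extremal tree for $f$ admits payments that make it OSP if and
only if it is monotone and has weak interleaving.
\end{theorem}

Clearly (b) implies (c). Theorem~\ref{thm:build} below shows that (a) implies
(b), and Theorem~\ref{thm:pay} that (c) implies (a).
Theorems~\ref{thm:weak} and~\ref{thm:pay} give the last sentence.

\subsubsection{The Necessary Condition}

\begin{theorem}\label{thm:build}
If $(f,p,\T)$ is OSP, then there is a monotone extremal tree for $f$ with no
interleaving.
\end{theorem}
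\begin{proof}
We build the new tree from its root. At a node with subdomain $E$, let $u$ be the
deepest node of $\T$ in which $E$ lies. If $u$ is a leaf, then $f$ is constant on
$E$ and we stop. Otherwise $E$ meets at least two children of $u$, so the agent
$i$ of $u$ has $|E_i|\ge2$ and Lemma~\ref{le:label} applies. Ask $i$
\begin{itemize}[noitemsep]
\item a top query, if she has inversions in $E$ and they are high;
\item a bottom query, if she has inversions in $E$ and they are low;
\item a query in the direction of her previous one (top, if this is her first),
if she has no inversion in $E$.
\end{itemize}
Each query shrinks the finite set $E$, so we obtain an extremal tree for $f$.

An inversion $(\va,\vb)$ can diverge at a top query only if $b_i=\max E_i$, and
at a bottom query only if $a_i=\min E_i$. Lemma~\ref{le:label} excludes this for
the direction we chose, so the tree is monotone.

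Consider two consecutive queries to $i$ on a path, made at subdomains
$E\supseteq E'$. If $i$ has no inversion in $E'$, the second query repeats the
direction of the first. If she has one, it is also in $E$, and its label
determines the direction of both. Hence there is no interleaving.
\end{proof}

Lemma~\ref{le:inversion} also constrains the OSP trees that are already extremal.

\begin{theorem}\label{thm:weak}
If $(f,p,\T)$ is OSP and $\T$ is extremal, then $\T$ is monotone and has weak
interleaving.
\end{theorem}
\begin{proof}
Monotonicity is the first claim of Lemma~\ref{le:inversion}. Let $u$ be a node of
$i$ at which she is not revealable, and take an inversion $(\va,\vb)$ of $i$ in
$D^{(u)}$. At each node of $i$ on the path to $u$, including $u$, the profiles
$\va$ and $\vb$ give the same answer. This answer is no, since $a_i\ne b_i$.
Apply Lemma~\ref{le:inversion} with a profile $\vc$ that answers yes. A top query
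gives $c_i>b_i$, so the inversion is high. A bottom query gives $c_i<a_i$, so it
is low. All these queries therefore have the same direction.
\end{proof}

\subsubsection{The Sufficient Condition}

\begin{theorem}\label{thm:pay}
If $\T$ is a monotone extremal tree for $f$ with weak interleaving, then
$(f,p,\T)$ is OSP for some $p$.
\end{theorem}
\begin{proof}
Fix an agent $i$, and choose a threshold at each node where she is revealable.
For a profile $\vx$, let $\theta(\vx)$ be the threshold at the first such node on
the path of $\vx$. Let $s(\vx)=1$ if the first query to $i$ on this path is a
bottom query, and $s(\vx)=0$ otherwise. Set
\begin{equation}\label{eq:pay}
p_i(\vx)=\theta(\vx)\bigl(f_i(\vx)-s(\vx)\bigr),
\end{equation}
which depends only on the leaf of $\vx$.

Let $\vx$ and $\vy$ diverge at a node $u$ of $i$, and put $t=x_i$. Their paths
share the first query to $i$, so $s(\vx)=s(\vy)=:s$. Adding the constant $ts$ to
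the utilities of type $t$ at $\vx$ and $\vy$ gives
\[
G(\vx)=(\theta(\vx)-t)(f_i(\vx)-s)
\qquad\text{and}\qquad
G(\vy)=(\theta(\vy)-t)(f_i(\vy)-s).
\]
We must show that $G(\vx)\ge G(\vy)$. By the definition of a threshold,
\begin{equation}\label{eq:best}
(\theta(\vx)-t)(f_i(\vx)-z)\ge0\qquad\text{for } z\in\{0,1\}.
\end{equation}
If $i$ is revealable at $u$, then $\theta(\vx)=\theta(\vy)$, and \eqref{eq:best}
with $z=f_i(\vy)$ is the required inequality.

Suppose that she is not. By \eqref{eq:best} with $z=s$, it suffices to show that
$G(\vy)\le0$. The threshold $\theta(\vy)$ is chosen below $u$, so it belongs to
$D_i^{(u)}$. Take an inversion $(\va,\vb)$ of $i$ in $D^{(u)}$. By monotonicity
both its profiles answer no at $u$, so $|D_i^{(u)}|\ge3$. Thus each query to $i$
up to $u$ has a unique direction, and by weak interleaving these directions
agree. Let $m$ be the type asked about at $u$; either $y_i=m$ or $t=m$.
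\begin{description}
\item[Top query ($s=0$).] If $y_i=m$, then $f_i(\vy)=0$, as otherwise the
inversion $(\va,\vy)$ would diverge at $u$. If $t=m$, then $\theta(\vy)\le t$. In
both cases $G(\vy)=(\theta(\vy)-t)f_i(\vy)\le0$.
\item[Bottom query ($s=1$).] If $y_i=m$, then $f_i(\vy)=1$, as otherwise the
inversion $(\vy,\vb)$ would diverge at $u$. If $t=m$, then $\theta(\vy)\ge t$. In
both cases $G(\vy)=(t-\theta(\vy))(1-f_i(\vy))\le0$. \qedhere
\end{description}
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Two-way Greedy Algorithms}\label{sec:greedy}

We now translate the characterization into the language of algorithms. The
translation follows that of \cite{FPV}: the order of the queries becomes an order
of priorities. Outcomes are now sets of selected agents, drawn from a feasible
family $\F\subseteq2^N$.

\begin{definition}[Two-way Greedy \cite{FPV}]
A two-way greedy algorithm is given by priorities $g_i^{in}(t,h)$ and
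$g_i^{out}(t,h)$, where $t\in D_i$ and the \emph{history} $h$ is a set of pairs
$(j,b_j)$. There are no ties for a fixed $h$. On input $\vb$, the algorithm
starts with $\PP=\F$, $h=\emptyset$ and all agents \emph{open}. While $|\PP|>1$,
it finds the open agent $i$ and the direction $d\in\{in,out\}$ that maximize
$g_i^{d}(b_i,h)$, and \emph{processes} $(i,d)$ as follows. Agent $i$ is closed.
If some set in $\PP$ agrees with $d$ (contains $i$ for $in$, omits $i$ for
$out$), the sets that disagree are removed and $(i,b_i)$ is added to $h$. At the
end, the algorithm returns the set left in $\PP$.

The algorithm is \emph{all-monotone} if each $g_i^{in}$ is decreasing in $t$ and
each $g_i^{out}$ is increasing in $t$.
\end{definition}

Such an algorithm can be run without knowing $\vb$, by a procedure that we call
its \emph{sweep}. The sweep maintains a subdomain $E$, initially $D$. Each
\emph{step} finds the largest $g_i^d(t,h)$ over open agents $i$, types $t\in E_i$
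and directions $d$, and asks whether $b_i=t$. After a no, it deletes $t$ from
$E_i$. After a yes, it sets $E_i=\{t\}$ and processes $(i,d)$. Since $\vb$ stays
in $E$, the steps answered yes are exactly the iterations of the algorithm. For
an all-monotone algorithm, in-steps ask about $\min E_i$ and out-steps about
$\max E_i$.

\begin{definition}[Interleaving Algorithm]
A two-way greedy algorithm is \emph{interleaving} if, whenever its sweep
addresses an agent $i$ in a direction different from that of her previous step,
it goes on addressing only her until $|E_i|=1$.
\end{definition}

Definition 8 of \cite{FPV} phrases this requirement through a total order on all
priority values; we state it along the runs of the sweep. Changes of direction
return here because a greedy step commits to selecting or rejecting the agent.
A query to a revealable agent in Theorem~\ref{thm:build} need not do so.

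\begin{corollary}
There is an OSP mechanism for $f$ if and only if $f$ is computed by an
all-monotone interleaving two-way greedy algorithm.
\end{corollary}
\begin{proof}
\emph{If.} The steps of the sweep with $|E_i|\ge2$ form an extremal tree for $f$.
Consider one of them. If all sets in $\PP$ agree on $i$, then $f_i$ is constant
on $E$, so $i$ is revealable and has no inversion in $E$. Otherwise, a yes
selects $i$ at an in-step and rejects her at an out-step, so no inversion of $i$
diverges there. Suppose in this second case that the step changes her direction.
As long as she answers no, the sweep tests all her types but one, with $\PP$ and
the other agents' domains unchanged. Those tested from the bottom are selected
and those tested from the top are rejected, so the remaining type is a threshold.
Hence $i$ is revealable at every change of direction, and from then on. The tree
is monotone with weak interleaving, and Theorem~\ref{thm:pay} applies.

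\emph{Only if.} Given an OSP mechanism, start from $E=D$ and repeatedly apply the
first applicable rule below, resolving choices in a fixed way.
\begin{enumerate}[noitemsep]
\item If some agent with $|E_i|\ge2$ is revealable on $E$, choose a threshold.
Test her types below it in increasing order (in-steps), then those above it in
decreasing order (out-steps), stopping at a yes.
\item If $|E|>1$, make the query prescribed in the proof of
Theorem~\ref{thm:build}, as an in-step if it is a bottom query and as an out-step
if it is a top query.
\item If $E=\{\vb\}$, let each agent who has not yet said yes confirm her type,
by an in-step if $i\in f(\vb)$ and by an out-step otherwise. Then stop.
\end{enumerate}
When rule 2 is used, every agent with $|E_i|\ge2$ has an inversion in $E$. So $f$
is not constant on $E$, the prescribed query exists, and the queried agent has an
inversion $(\va,\vb)$ in $E$. At a top query, a profile $\vy\in E$ with
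$y_i=\max E_i$ and $f_i(\vy)=1$ would give an inversion $(\va,\vy)$ contradicting
Lemma~\ref{le:label}. Bottom queries are symmetric. Thus, under all three rules,
the direction of a step answered yes agrees with the outcome of $f$. As in
Theorem~\ref{thm:build}, an agent's steps under rule 2 all have the same
direction. They precede her other steps, so her direction changes only under
rules 1 and 3, where she alone is addressed until her type is known.

It remains to define priorities. Let $h$ be the set of pairs confirmed by a yes
so far. Among the starting point and the points immediately after a yes, at most
one has history $h$. Indeed, each yes enlarges the history, and two runs part at
a pair that one of them confirms and the other never does. From that point, with
subdomain $E$, list the steps $(i_1,t_1,d_1),\dots,(i_k,t_k,d_k)$ that are made
while all answers are no, up to the first step of rule 3. Set
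\[
g_{i_\ell}^{d_\ell}(t_\ell,h)=-\ell\qquad(\ell=1,\dots,k).
\]
The listed in-steps of agent $i$ ascend from $\min E_i$ through consecutive
elements of $D_i$, and her listed out-steps descend from $\max E_i$ in the same
way. We can therefore complete the priorities to all-monotone ones without ties:
give positive in-priorities to types below $\min E_i$, positive out-priorities to
types above $\max E_i$, and values below $-k$ to all remaining entries. For
histories that never arise, use any all-monotone priorities.

By induction, the sweep makes the same steps as our procedure. After $\ell-1$
negative answers at history $h$, the largest available priority is $-\ell$. Each
yes agrees with the outcome of $f$, so that outcome stays in $\PP$ and the
confirmed pair joins $h$. The sweep reaches $|\PP|=1$ at the latest when every
agent has said yes. Hence the algorithm computes $f$ and is interleaving.
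\end{proof}

\section{Conclusions}

The characterization of OSP for binary allocation problems follows from comparing
an inversion with a third profile. The payments then determine the direction of
an agent's queries for as long as her threshold is unknown.

Binary outcomes enter the necessary condition through Lemma~\ref{le:inversion},
where the third profile shares its allocation, and hence its payment, with one
member of the inversion. With three or more allocation levels this can fail. It
would be interesting to know whether a richer labeling of inversions gives a
similarly short proof of the three-way greedy characterization of \cite{FV23b}.

\appendix

\section{Payments May Have to Change}\label{apx:payments}

Let $D_1=\{1,2,4,5\}$ and $D_2=\{0,1\}$. Select agent 1 exactly when $b_1\le2$,
never select agent 2, and set
\[
p_1(\vb)=3f_1(\vb)+b_2,\qquad p_2(\vb)=f_1(\vb).
\]
Ask agent 1 whether $b_1\le2$, and then ask agent 2 for her type. At the root,
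any profile that selects agent 1 pays her between $2$ and $4$ more than any
profile that rejects her, so \eqref{eq:osp} holds. When agent 2 is queried, her
allocation and payment are already fixed. The mechanism is therefore OSP.

No extremal tree is OSP with these payments. Its root must make a query, since
$f$ is not constant. A query to agent 2 separates $(1,0)$ from $(5,1)$. A bottom
query to agent 1 separates $(1,0)$ from $(2,1)$, and a top query separates
$(5,0)$ from $(4,1)$. In each case the queried agent has the same allocation but
different payments in the two profiles, which violates \eqref{eq:osp}.

\section{Further Related Work}\label{apx:related}

Li's characterization by personal-clock auctions is Theorem 3 of \cite{Li17}; a
corner case of its definition is corrected in \cite{Li19}. The construction of
Golowich and Li \cite{GL21} applies to arbitrary choice rules, but it keeps the
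whole rule fixed, including any payments. By Appendix~\ref{apx:payments}, such a
construction cannot in general produce an extremal tree. Miyashita, Nakamura and
Okamoto \cite{MNO26} use the first query that splits a subdomain, in assignment
problems without money, to find a type whose allocation is already determined.
Ferraioli and Ventre \cite{FV24} characterize a strengthening of OSP in which
agents plan only a bounded number of moves ahead. Afshinmehr et al.\ \cite{AAA26}
prove welfare lower bounds for clock auctions and extend them to OSP mechanisms
that satisfy individual rationality and a sign condition on transfers. As in
\cite{FPV}, we impose neither condition.

\end{document}
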